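\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{definition}[subsection]{Definition}

\def\fg{\mathfrak{g}}
\def\fm{\mathfrak{m}}
\def\fS{\mathfrak{S}}
\def\BA{\mathbb{A}}
\def\BC{\mathbb{C}}
\def\BK{\mathbb{K}}
\def\BQ{\mathbb{Q}}
\def\BZ{\mathbb{Z}}
\def\CE{\mathcal{E}}
\def\CF{\mathcal{F}}
\def\CL{\mathcal{L}}
\def\CO{\mathcal{O}}
\def\CP{\mathcal{P}}
\def\CS{\mathcal{S}}
\def\CT{\mathcal{T}}
\def\CV{\mathcal{V}}
\def\hS{\widehat{\mathcal{S}}}
\def\hV{\widehat{\mathcal{V}}}
\def\bl{\mathbf{l}}
\def\bm{\boldsymbol{m}}
\def\bn{\boldsymbol{n}}
\def\bx{\boldsymbol{x}}
\def\bpsi{\boldsymbol{\psi}}
\def\ph{\varphi}
\def\gr{\mathrm{gr}}
\def\stab{\mathrm{stab}}
\def\Rep{\mathrm{Rep}}
\DeclareMathOperator{\Sym}{Sym}
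\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\midp}{mid}

\begin{document}

\title{Segments, flags and $q$-characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Negu\c{t} expressed the $q$-characters of simple modules in the Borel category $\CO$ of a quantum loop algebra through the critical $K$-theory of a quiver with potential. We give a short proof of his theorem, for all strongly symmetrizable Kac-Moody Lie algebras and all highest $\ell$-weights. A degeneration of the diagonal replaces the cell decomposition of quiver moduli. The generation theorem for shuffle algebras, which the original proof quotes, is proved here in the local form required, by ordering segments according to their midpoints.
\end{abstract}

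\section{Introduction}

\subsection{The setting}

Let $\BK=\BQ(q)$, and let $\fg$ be a Kac-Moody Lie algebra with symmetrized Cartan matrix $(d_{ij})_{i,j\in I}$. Thus $d_{ii}=2d_i>0$, $d_{ij}=d_{ji}\le 0$ for $i\ne j$, and $c_{ij}=d_{ij}/d_i\in\BZ$. One calls $\fg$ \emph{strongly symmetrizable} if $d_{ij}\in\{0,-\max(d_i,d_j)\}$ for all $i\neq j$. We use this hypothesis once, in the form
\begin{equation}\label{eqn:strong}
-d_{ij}<d_i+d_j \qquad (i\ne j).
\end{equation}
The simple modules $L(\bpsi)$ in the Borel category $\CO$ of $U_q(L\fg)$ (\cite{HJ,NCat}) are labeled by rational highest $\ell$-weights. As in \cite{N}, we take
$$
\bpsi=\left(\psi_i(z)=\text{constant}_i\cdot\prod_{s\in\BZ}\Big(1-\frac{q^s}{z}\Big)^{l_{i,s}-m_{i,s}}\right)_{i\in I}
$$
with integers $l_{i,s},m_{i,s}\ge0$, finitely many of them non-zero. We also fix a dimension vector $\bn=(n_i)_{i\in I}$ and variables $z_1,\dots,z_n$ of colors $i_1,\dots,i_n\in I$, where each color $i$ occurs $n_i$ times. Finally, we fix a point $\bx=(x_a=q^{s_a})_{1\le a\le n}$.\footnote{To allow the $x_a$ and the zeroes and poles of $\bpsi$ to be arbitrary elements of $\BK^*$, take one copy of the quiver $Q^{\gr}$ below for each coset of $q^{\BZ}$. There are no arrows between the copies, and the proofs are unchanged.}

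\subsection{Shuffle algebras}

Let $\fS$ be the group of color-preserving permutations of the variables, let $\Sym=\sum_{\sigma\in\fS}\sigma$, and let $\CV_{\bn}=\BK[z_1^{\pm1},\dots,z_n^{\pm1}]^{\fS}$. To a total order $\prec$ on $\{1,\dots,n\}$ we attach the rational function
$$
\zeta_\prec=\prod_{a\prec b}\frac{z_a-q^{d_{i_ai_b}}z_b}{(z_a-z_b)^{\delta_{i_ai_b}}}.
$$
Up to a monomial and a scalar, this is the product $\prod_{a\prec b}\zeta_{i_bi_a}(z_b/z_a)$ of \cite{N}. The degree $\bn$ part of the shuffle algebra is the span $\CS_{\bn}\subseteq\CV_{\bn}$ of the elements $\Sym[f\zeta_\prec]$, for all orders $\prec$ and all Laurent polynomials $f$. The ideal $\Theta(\bpsi)_{\bx}$ consists of those $F\in\CV_{\bn}$ for which
\begin{equation}\label{eqn:theta}
\Res_\prec\left[\frac{fF}{\zeta_\prec}\prod_{a=1}^n\psi_{i_a}(z_a)\right]=0\qquad\text{for all such }\prec\text{ and }f.
\end{equation}
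Here $\Res_\prec$ takes the residues at $z_a=x_a$ one after the other, starting with the $\prec$-smallest index. By \cite{NCat,NChar}, the dimensions of the spaces $\CS_{\bn}/(\CS_{\bn}\cap\Theta(\bpsi)_{\bx})$ are the coefficients of the $q$-character of $L^{\ne0}(\bpsi)$. This determines the $q$-character of $L(\bpsi)$ up to a factor which depends only on the order of $\bpsi$ at $z=0$.

\subsection{Critical $K$-theory}

Let $Q$ be the quiver with vertex set $I$ and one arrow $\phi_{ji}:i\to j$ for each pair $(i,j)\in I^2$. It carries the potential
$$
W=\sum_{i\ne j}\phi_{ji}\,\phi_{ii}^{-c_{ij}}\,\phi_{ij},
$$
which is invariant when $\BC^*$ scales $\phi_{ji}$ with weight $q^{d_{ij}}$. The localized equivariant critical $K$-theory of $(Q,W)$ comes with a $\CV_{\bn}$-linear map $\iota_{\bn}$ to $\CV_{\bn}$, recalled in Subsection \ref{sub:factorizations}.

The graded quiver $Q^{\gr}$ has vertex set $I\times\BZ$ and arrows $(i,s)\to(j,s-d_{ij})$ for all $i,j,s$. We call $i$ the \emph{color} and $s$ the \emph{level} of $(i,s)$, and we put $v_a=(i_a,s_a)$. Let
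$$
M=M^{\stab}_{\bx,\bm}
$$
be the variety of stable framed representations of $Q^{\gr}$ with dimension $|\{a: v_a=v\}|$ and framing $m_v$ at each vertex $v$. We write $K(M)$ for its $K$-theory with rational coefficients. Restriction to $M$ is the ring homomorphism $\rho:\CV_{\bn}\to K(M)\otimes_{\BQ}\BK$ that sends $z_a$ to $x_a$ times a Chern root of the tautological bundle $\CT_{v_a}$. Set
$$
\Delta_{\bl}=\prod_{a=1}^n\prod_{s\in\BZ}\Big(1-\frac{q^s}{z_a}\Big)^{l_{i_a,s}}\in\CV_{\bn}.
$$
Our purpose is to give a simpler proof of the main theorem of \cite{N}.

\begin{theorem}[{\cite[Theorem 1.8]{N}}]\label{thm:main}
Let $\fg$ be strongly symmetrizable. For all $\bpsi,\bn,\bx$, the map $F\mapsto\rho(\Delta_{\bl}F)$ induces an isomorphism from
$$
\CS_{\bn}\Big/\big(\CS_{\bn}\cap\Theta(\bpsi)_{\bx}\big)
$$
onto the image of the composition
\begin{equation}\label{eqn:composition}
K^{\BC^*}(Q,W)_{\bn}\xrightarrow{\cdot\Delta_{\bl}}K^{\BC^*}(Q,W)_{\bn}\xrightarrow{\iota_{\bn}}\CV_{\bn}\xrightarrow{\rho}K(M)\otimes_{\BQ}\BK .
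\end{equation}
In particular, the dimension of this image is the corresponding coefficient of the $q$-character of $L^{\neq0}(\bpsi)$.
\end{theorem}

This extends to all simple modules the link between $q$-characters and quiver moduli found in \cite{HL,KKOP}. Critical $K$-theory was first used to construct such modules in \cite{VV1,VV2}.

\subsection{The proof, and earlier work}

One has to determine the kernel of $\rho$ and the image of $\iota_{\bn}$.

For the kernel, \cite{N} pulls back to varieties of flags, where vanishing is tested by residues. To see that nothing is lost, it counts the cells of the Engel-Reineke decomposition \cite{ER} and matches them with a triangular family of residue functionals and dual polynomials. We keep the flags, but prove directly that the pull-back is injective, by degenerating the diagonal of $M$ (Proposition \ref{prop:detect}). Degenerating a diagonal along a flow is a classical device, see for example \cite{HLaw}. In cohomology, the injectivity also follows from the purity of semiprojective varieties \cite{HRV}.

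For the image, \cite{N} checks the Feigin-Odesskii wheel conditions \cite{FO} by an argument of Zhao \cite{Zh}, which we also use. It then quotes the theorem that these conditions characterize $\CS_{\bn}$ (\cite{NT} in finite type, \cite{Nnew} in general; see also \cite{Nwheel}). The recent paper \cite{Nsuper} follows the same plan for superalgebras. We do not quote this theorem. Only its completion at $\bx$ is needed, and we prove that from scratch (Theorem \ref{thm:wheel}).

Our method for this step is the familiar filtration by specializations \cite{FO,FHHSY,T}. The closest precedents are \cite{JN1,JN2}, where the graded pieces are filled by products of auxiliary generators of all degrees, and a separate argument reduces these to degree one. Another approach, through Coulomb branches, is in \cite{MW}. What we add is that near $\bx$ the filtration can be indexed by multisegments in the sense of Zelevinsky \cite{Ze}, ordered by midpoints as in the Langlands classification. Then a single order $\prec$ fills each graded piece, and no auxiliary generators or pairing are needed.

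Beyond standard $K$-theory, the proof uses only the construction of $M$ and the definition of $\iota_{\bn}$.

\section{Moduli of quiver representations}

\noindent In this section $\fg$ is any symmetrizable Kac-Moody Lie algebra. We show that $K(M)$ embeds in the $K$-theory of a union of towers of projective bundles, and we read off the kernel of $\rho$. We work with algebraic $K$-theory, and treat the topological version at the end.

\subsection{Local coordinates}

Put $w_a=z_a/x_a-1$, and let $\CP=\BK[[w_1,\dots,w_n]]$, with maximal ideal $\fm$. Let $\fS_{\bx}\subseteq\fS$ be the stabilizer of $\bx$, and let $\hV=\CP^{\fS_{\bx}}$. Taylor expansion at $\bx$ embeds $\CV_{\bn}$ in $\hV$. Since classes of rank zero in $K(M)$ are nilpotent, $\rho$ extends to $\hV$, and
\begin{equation}\label{eqn:continuous}
\rho(\hV\cap\fm^N)=0\qquad\text{for }N\gg0.
\end{equation}
For vertices $u,v$ of $Q^{\gr}$, let $\chi(u,v)=|\{\text{arrows }u\to v\}|-\delta_{uv}$. Note that $Q^{\gr}$ has no loops. The factor $z_a-q^{d_{i_ai_b}}z_b$ equals $x_a(w_a-w_b)$ if there is an arrow $v_a\to v_b$, and is a unit of $\CP$ otherwise. Treating the denominators in the same way, we get
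\begin{equation}\label{eqn:pi}
\zeta_\prec=(\text{unit of }\CP)\cdot\Pi_\prec,\qquad\text{where}\quad\Pi_\prec=\prod_{a\prec b}(w_a-w_b)^{\chi(v_a,v_b)}.
\end{equation}
In these coordinates, and up to a non-zero scalar, $\Res_\prec$ extracts the coefficient of $(w_1\cdots w_n)^{-1}$ from the expansion in which $|w_a|\ll|w_b|$ for $a\prec b$.

\subsection{Framed representations}

A framed representation is a representation $T=(T_v)$ together with linear maps $\BC^{m_v}\to T_v$. It is \emph{stable} if the images of these maps generate $T$. Let $M_0$ be the affine invariant theory quotient of the space of unframed representations, and let $o\in M_0$ be the image of $0$. We use the following standard facts (\cite{K,LP}, \cite[Section 3]{ER}):
\begin{itemize}[leftmargin=*]
\item $M$ is smooth, and the natural map $\kappa:M\to M_0$ is projective;
\item $\kappa^{-1}(o)$ consists of the nilpotent representations, that is, those with a composition series whose factors are one-dimensional.
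\end{itemize}

\begin{proposition}\label{prop:detect}
Let $Y$ be a projective variety, not necessarily connected, and let $\upsilon:Y\to M$ be a morphism whose image contains $\kappa^{-1}(o)$. Then $\upsilon^*:K(M)\to K(Y)$ is injective.
\end{proposition}

\begin{proof}
Let $t\in\BC^*$ act by scaling all arrows. On $M_0$ this action extends to $t\in\BA^1$, and $t=0$ sends every point to $o$. Let $\Gamma\subset\BA^1\times M\times M$ be the closure of $\{(t,T,t\cdot T):t\ne0\}$. It is flat over $\BA^1$, and its points $(t,T,T')$ satisfy $\kappa(T')=t\cdot\kappa(T)$. Hence $\Gamma$ is proper over the first two factors. Its fiber $\Gamma_1$ is the diagonal, and its fiber $\Gamma_0$ is supported on $M\times\kappa^{-1}(o)$.

Write $p,p'$ for the two projections to $M$. Given $\alpha\in K(M)$, push $p'^*\alpha\cdot[\CO_\Gamma]$ forward to $\BA^1\times M$. By homotopy invariance, the result has the same restrictions to $t=1$ and $t=0$. By base change, this says that
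\begin{equation}\label{eqn:diagonal}
\alpha=p_*\big(p'^*\alpha\cdot[\CO_{\Gamma_0}]\big).
\end{equation}
Form the fiber product of $p':\Gamma_0\to M$ and $\upsilon$. Its projection $g:\Gamma_0\times_MY\to\Gamma_0$ is proper and surjective, so $g_*$ is surjective on rational Grothendieck groups of coherent sheaves. Indeed, every subvariety $X\subseteq\Gamma_0$ is the image of a subvariety $X'$ of the same dimension. The class $g_*[\CO_{X'}]$ is a positive multiple of $[\CO_X]$ plus classes supported in lower dimension, and we may induct on $\dim X$.

So $[\CO_{\Gamma_0}]=g_*\gamma$ for some $\gamma$. If $\upsilon^*\alpha=0$, then $g^*p'^*\alpha=0$. Now \eqref{eqn:diagonal} and the projection formula give $\alpha=p_*g_*(g^*p'^*\alpha\cdot\gamma)=0$.
\end{proof}

\begin{theorem}\label{thm:kernel}
An element $F\in\CV_{\bn}$ lies in $\Theta(\bpsi)_{\bx}$ if and only if $\rho(\Delta_{\bl}F)=0$.
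\end{theorem}

\begin{proof}
Fix an order $\prec$, and relabel the indices so that $1\prec\dots\prec n$. Let $Y_k$ parameterize chains of surjections of stable framed representations
$$
T^k\twoheadrightarrow T^{k-1}\twoheadrightarrow\dots\twoheadrightarrow T^0=0
$$
in which the kernel of $T^a\to T^{a-1}$ is a line $\CL_a$ at the vertex $v_a$.

Put $v=v_k$. The representation $T^k$ agrees with $T^{k-1}$ away from $v$, and the arrows leaving $v$ kill $\CL_k$. So $T^k$ is determined by $T^{k-1}$ and by the map
$$
\BC^{m_v}\oplus\bigoplus_{u\to v}T^{k-1}_u\longrightarrow T^k_v,
$$
which lifts the analogous surjection onto $T^{k-1}_v$. As $T^{k-1}$ is stable, $T^k$ is stable exactly when this lift is surjective. Therefore $Y_k\to Y_{k-1}$ is the projective bundle of one-dimensional quotients $\CL_k$ of the vector bundle
$$
\CE_k=\Ker\Big(\CO^{m_v}\oplus\bigoplus_{u\to v}T_u^{k-1}\twoheadrightarrow T_v^{k-1}\Big),\qquad [\CE_k]=m_{v}+\sum_{a<k}\chi(v_a,v)[\CL_a].
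$$
Send $w_a$ to $[\CL_a]-1$. The projective bundle formula reads
$$
K(Y_k)=K(Y_{k-1})[w_k]/(c_k),\qquad c_k=w_k^{m_{v_k}}\prod_{a<k}(w_k-w_a)^{\chi(v_a,v_k)},
$$
where $c_k$, expanded at $w_k=\infty$, is a monic polynomial over $K(Y_{k-1})$.

Over any commutative ring, a polynomial $h(w)$ is divisible by a monic polynomial $c(w)$ if and only if, for every $d\ge0$, the expansion of $w^dh/c$ at infinity has no $w^{-1}$ term. Apply this to $w_n$, then to $w_{n-1}$, and so on. At each step the coefficient of $w_k^{-1}$ is a polynomial in $w_1,\dots,w_{k-1}$. Since $c_1\cdots c_n=\pm\Pi_\prec\prod_aw_a^{m_{v_a}}$, we find that a polynomial $H(w_1,\dots,w_n)$ vanishes in $K(Y_n)\otimes\BK$ if and only if
\begin{equation}\label{eqn:residue}
\Res_\prec\left[\frac{fH}{\Pi_\prec\prod_aw_a^{m_{v_a}}}\right]=0
\end{equation}
for all polynomials $f$. (This includes the case where some $Y_k$ is empty.) Neither condition depends on terms of high degree, so we may allow $f,H\in\CP$.

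Let $Y$ be the disjoint union of the projective varieties $Y_n$ over all orders $\prec$. The map $Y\to M$ that remembers $T^n$ has image $\kappa^{-1}(o)$. For $H\in\hV$, it pulls $\rho(H)$ back to $H([\CL_1]-1,\dots,[\CL_n]-1)$. By Proposition \ref{prop:detect}, $\rho(H)=0$ if and only if \eqref{eqn:residue} holds for all $\prec$ and all $f\in\CP$.

Now take $H=\Delta_{\bl}F$. By \eqref{eqn:pi}, the integrands of \eqref{eqn:theta} and \eqref{eqn:residue} differ by a unit of $\CP$. Laurent polynomials in the $z_a$ are dense in $\CP$, so the two conditions are equivalent.
\end{proof}

Theorem \ref{thm:kernel} also holds in topological $K$-theory. Indeed, the injective map $K(M)\to K(Y)=K_{\mathrm{top}}(Y)$ factors through $K_{\mathrm{top}}(M)$, so $\rho$ has the same kernel in both theories.

\section{Shuffle algebras near a point}

\noindent We prove that near $\bx$ the shuffle algebra is cut out by the wheel conditions. This section is pure algebra.

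\subsection{Wheels}

For $i\ne j$ and $t\in\BZ$, we call the oriented cycle
$$
(j,t)\to(i,t-d_{ij})\to(i,t-d_{ij}-2d_i)\to\dots\to(i,t+d_{ij})\to(j,t)
$$
of $Q^{\gr}$ a \emph{wheel}. Its vertices are distinct.

\begin{definition}
A series $F\in\hV$ satisfies the wheel conditions if the following holds: whenever $a\mapsto v_a$ is a bijection from a set $J$ of indices to the vertices of a wheel, $F$ vanishes upon setting all the $w_a$, $a\in J$, equal to each other.

Let $\Sym_{\bx}=\sum_{\sigma\in\fS_{\bx}}\sigma$. We write $\hS\subseteq\hV$ for the ideal spanned by the series $\Sym_{\bx}[f\Pi_\prec]$, for all orders $\prec$ and all $f\in\CP$.
\end{definition}

The simple poles of $\Pi_\prec$ cancel in $\Sym_{\bx}$, as usual. Elements of $\hS$ satisfy the wheel conditions. Indeed, for any order on $J$, some arrow of the cycle goes from a smaller index to a larger one. So each summand of $\Sym_{\bx}[f\Pi_\prec]$ has a vanishing factor in its numerator, while its denominator stays non-zero. We will prove the converse.

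\begin{theorem}\label{thm:wheel}
If $\fg$ is strongly symmetrizable, then every $F\in\hV$ that satisfies the wheel conditions lies in $\hS$.
\end{theorem}

\subsection{Segments}

A \emph{segment} of color $i$ is a non-empty finite set of vertices $(i,s),(i,s+2d_i),\dots,(i,s+2kd_i)$. We identify a segment $A$ of given color with its set of levels, and put $\midp A=\frac12(\min A+\max A)$. The only arrows inside a segment go from each vertex to the next lower one. Thus, if we set
$$
\chi(A,B)=\sum_{u\in A,\,v\in B}\chi(u,v),
$$
then $\chi(A,A)=-1$. Fix a total order on segments such that $\midp A>\midp B$ implies $A>B$.

A \emph{multisegment} is a list $\lambda=(A_1\ge\dots\ge A_r)$ of segments whose vertices, counted with multiplicity, are $v_1,\dots,v_n$. There are finitely many multisegments. We order them totally: $\lambda<\mu$ if the largest segment with different multiplicities in $\lambda$ and $\mu$ occurs more often in $\mu$.

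A \emph{choice of blocks} for $\lambda$ is a decomposition $\{1,\dots,n\}=J_1\sqcup\dots\sqcup J_r$ such that $a\mapsto v_a$ is a bijection $J_k\to A_k$ for every $k$. The group $\fS_{\bx}$ acts simply transitively on such choices. So the specialization
$$
\ph_\lambda:\hV\to\BK[[y_1,\dots,y_r]],\qquad w_a\mapsto y_k\quad\text{for }a\in J_k,
$$
does not depend on the choice. Its values are invariant under the group $\Aut\lambda$ of permutations of equal segments. Let
$$
D_\lambda=\prod_{k<l}(y_k-y_l)^{\chi(A_k,A_l)}.
$$

\begin{lemma}\label{lem:divisible}
Let $\fg$ be strongly symmetrizable. If $F$ satisfies the wheel conditions and $\ph_\mu(F)=0$ for all $\mu<\lambda$, then $\ph_\lambda(F)/D_\lambda$ is a power series.
\end{lemma}

\begin{proof}
The forms $y_k-y_l$ are pairwise coprime. So it suffices to fix $k<l$ with $\chi(A_k,A_l)>0$ and to show that $(y_k-y_l)^{\chi(A_k,A_l)}$ divides $\ph_\lambda(F)$. Write $A=A_k$ and $B=A_l$, so that $\midp A\ge\midp B$.

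\medskip
\noindent\emph{Case 1: $A$ and $B$ have the same color $i$.} With $e=2d_i$, we have
$$
\chi(A,B)=|A\cap(B+e)|-|A\cap B|=\delta_{\max B+e\in A}-\delta_{\min B\in A}.
$$
So $\chi(A,B)=1$, $\max B+e\in A$ and $\min B\notin A$. It follows that
$$
\min B<\min A\le\max B+e\le\max A.
$$
Hence $A\cup B$ is a segment, $A\cap B$ is a segment or empty, and their midpoints are smaller than $\midp A$. Replacing $A,B$ by $A\cup B,A\cap B$ gives a multisegment $\mu<\lambda$. The series $\ph_\lambda(F)|_{y_k=y_l}$ is a specialization of $\ph_\mu(F)=0$, as required.

\medskip
\noindent\emph{Case 2: $A$ and $B$ have colors $i\ne j$.} Put $d=-d_{ij}$, a multiple of both $d_i$ and $d_j$. Then $\chi(A,B)=|X|$, where $X=\{s\in A:s+d\in B\}$. We claim that
\begin{equation}\label{eqn:alternative}
X+2d\subseteq A\qquad\text{or}\qquad X-d\subseteq B.
\end{equation}
Otherwise there are $s,s'\in X$ with $s+2d\notin A$ and $s'-d\notin B$. Then
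$$
\min A\le s',\quad\max A\le s+2d-2d_i,\quad\min B\ge s'-d+2d_j,\quad\max B\ge s+d.
$$
By \eqref{eqn:strong}, this gives $\midp A-\midp B\le d-d_i-d_j<0$, a contradiction.

Suppose $X+2d\subseteq A$. For each $s\in X$, the vertex $(j,s+d)$ of $B$ forms a wheel with the vertices $(i,s),\dots,(i,s+2d)$ of $A$. So once the variables of $J_k$ are set equal to $y_k$, the series $F$ becomes divisible by $w_b-y_k$ for $|X|$ different indices $b\in J_l$. These factors are coprime, so $(y_l-y_k)^{|X|}$ divides $\ph_\lambda(F)$.

Suppose instead that $X-d\subseteq B$. For each $s\in X$, the vertex $(i,s)$ of $A$ forms a wheel with the vertices $(j,s-d),\dots,(j,s+d)$ of $B$. The same argument applies with $k$ and $l$ exchanged.
\end{proof}

\begin{lemma}\label{lem:triangular}
For every $\lambda$ and every $f\in\BK[[y_1,\dots,y_r]]$, there exists $G\in\hS$ with
$$
\ph_\mu(G)=0\quad\text{for all }\mu<\lambda,\qquad\ph_\lambda(G)=\sum_{\tau\in\Aut\lambda}\tau(fD_\lambda).
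$$
\end{lemma}

\begin{proof}
Choose blocks $J_1,\dots,J_r$ for $\lambda$. Let $\prec$ be the order that lists $J_1$ first, then $J_2$, and so on, each block by increasing level. Regard $f$ as an element of $\CP$ by replacing each $y_k$ with one of the variables of $J_k$, and put
$$
G=\Sym_{\bx}[f\Pi_\prec].
$$
For any $\mu$, the series $\ph_\mu(G)$ is the sum of the specializations of $f\Pi_\prec$ along all choices of blocks for $\mu$. Call these the $\mu$-blocks. No denominator vanishes, because a segment has no repeated vertex. Consider a non-zero summand. If $a,b$ lie in one $\mu$-block and $v_a\to v_b$ is an arrow, then $b\prec a$, since otherwise $\Pi_\prec$ contains the factor $w_a-w_b$. Thus \emph{on each $\mu$-block, $\prec$ is the order of increasing level}.

Suppose that some $J_k$ is not a $\mu$-block, and take the first such $k$. Let $J'$ be the $\mu$-block containing the last index $a$ of $J_k$, and let $C$ be its segment. Then $\max C\ge\max A_k$. The indices of $J'$ of lower level than $a$ precede $a$. They are not in $J_1,\dots,J_{k-1}$, which are other $\mu$-blocks, so they lie in $J_k$. Hence $\min C\ge\min A_k$. Equality in both inequalities would force $J'=J_k$, so $\midp C>\midp A_k$. Thus $\mu$ contains $A_1,\dots,A_{k-1}$ and a further segment $C>A_k$, which implies $\mu>\lambda$.

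Therefore, when $\mu\le\lambda$, a summand can be non-zero only if the $\mu$-blocks are $J_1,\dots,J_r$ in some order. Then $\mu=\lambda$, and these summands are indexed by $\Aut\lambda$. No factor of $\Pi_\prec$ involves two variables of the same block, so the summand indexed by $\tau$ is $\tau(fD_\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wheel}]
If all segments of $\lambda$ are singletons, then $\ph_\lambda$ is injective. So if $F\ne0$, there is a smallest $\lambda$ with $\ph_\lambda(F)\ne0$. By Lemma \ref{lem:divisible}, we may apply Lemma \ref{lem:triangular} to $f=\ph_\lambda(F)/D_\lambda$. As $\ph_\lambda(F)$ is invariant under $\Aut\lambda$, the resulting $G\in\hS$ has $\ph_\lambda(G)=|\Aut\lambda|\,\ph_\lambda(F)$. Then $F-G/|\Aut\lambda|$ satisfies the wheel conditions and is killed by $\ph_\mu$ for all $\mu\le\lambda$. After finitely many such steps we reach $0$.
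\end{proof}

It remains to return from power series to Laurent polynomials.

\begin{lemma}\label{lem:dense}
For every $N$, we have $\hS\subseteq\CS_{\bn}+\fm^N$.
\end{lemma}

\begin{proof}
By \eqref{eqn:pi}, $\hS$ is spanned by the series $G=\Sym_{\bx}[f\zeta_\prec]$ with $f\in\CP$. Let $\omega$ be the product of the $w_a-w_b$ over all $a<b$ with $v_a=v_b$, and let $N'=N+\deg\omega$. By the Chinese remainder theorem, some Laurent polynomial $f'$ is congruent to $f$ modulo $\fm^{N'}$ and vanishes to order $N'$ at the other points of the orbit $\fS\bx$. Then
$$
\Sym[f'\zeta_\prec]-G=\sum_{\sigma\in\fS_{\bx}}\sigma\big((f'-f)\zeta_\prec\big)+\sum_{\sigma\notin\fS_{\bx}}\sigma(f'\zeta_\prec).
$$
Each summand on the right lies in $\omega^{-1}\fm^{N'}$. The left-hand side is a power series, so it lies in $\fm^N$.
\end{proof}

\section{Relation to critical $K$-theory}

\noindent We place the image of $\iota_{\bn}$ between the shuffle algebra and the solutions of the wheel conditions, and deduce Theorem \ref{thm:main}. From now on, $\fg$ is strongly symmetrizable.

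\subsection{Factorizations}\label{sub:factorizations}

Let $\Rep$ be the vector space of representations of $Q$ on the spaces $\BC^{n_i}$. We label the basis vectors $e_1,\dots,e_n$, with $e_a$ of color $i_a$. Let $GL_{\bn}=\prod_iGL_{n_i}$. The group $GL_{\bn}\times\BC^*$ acts on $\Rep$, and its maximal torus scales the matrix entry from $e_a$ to $e_b$ by $q^{d_{i_ai_b}}z_b/z_a$. The localized equivariant $K$-theory of $\Rep$ is $\CV_{\bn}$.

A \emph{factorization} is a pair of equivariant coherent sheaves on $\Rep$ with equivariant maps $\CF_0\rightleftarrows\CF_1$, whose two compositions are multiplication by $\Tr W$. The space $K^{\BC^*}(Q,W)_{\bn}$ is the localized Grothendieck group of the derived category of factorizations \cite{BFK,EP}. The map $\iota_{\bn}$ sends a factorization to $[\CF_0]-[\CF_1]$, see \cite[Proposition 3.6]{P}. Apart from $\CV_{\bn}$-linearity, we need only two immediate consequences of this definition:
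\begin{enumerate}[label=(\alph*)]
\item $\Img\iota_{\bn}$ contains the class of every equivariant coherent sheaf annihilated by $\Tr W$ (take $\CF_1=0$);
\item every class in $\Img\iota_{\bn}$ restricts to zero on $\{\Tr W\ne0\}$, where $\CF_0\cong\CF_1$.
\end{enumerate}

\begin{lemma}\label{lem:sandwich}
We have $\CS_{\bn}\subseteq\Img\iota_{\bn}$, and every element of $\Img\iota_{\bn}$ satisfies the wheel conditions.
\end{lemma}

\begin{proof}
Given $\prec$, let $U\subseteq\Rep$ consist of the representations that send each $e_b$ into the span of $\{e_a\}_{a\prec b}$. Let $B\subseteq GL_{\bn}$ be the Borel subgroup preserving the corresponding flag. The map $GL_{\bn}\times_BU\to\Rep$ is proper, and $\Tr W$ pulls back to zero. By (a), the push-forward of the line bundle attached to a monomial $f$ lies in $\Img\iota_{\bn}$. By the Koszul resolution and Weyl's character formula, this push-forward is
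$$
\Sym\left[f\cdot\frac{\prod_{a\preceq b}\big(1-q^{-d_{i_ai_b}}z_a/z_b\big)}{\prod_{a\prec b,\ i_a=i_b}(1-z_a/z_b)}\right].
$$
The fraction is $\zeta_\prec$ times a monomial and a non-zero scalar. So these classes span $\CS_{\bn}$.

For the second statement we follow \cite{Zh}. Let $J$ be a set of indices in bijection with a wheel. Let $T\in\Rep$ send each $e_a$, $a\in J$, to the next basis vector along the wheel, with all other matrix entries zero. Then $\Tr W(T)$ equals $1$, or $2$ if the two colors of the wheel have $d_{ij}=0$. The point $T$ is fixed by the subtorus on which the ratios $z_a/q^{s_a}$, $a\in J$, are all equal. By (b), any $F\in\Img\iota_{\bn}$ vanishes on this subtorus. This is the wheel condition for $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:sandwich}, Theorem \ref{thm:wheel} and Lemma \ref{lem:dense} give
$$
\CS_{\bn}\subseteq\Img\iota_{\bn}\subseteq\hS\subseteq\CS_{\bn}+\fm^N\qquad\text{for all }N.
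$$
Multiply by $\Delta_{\bl}$ and apply $\rho$. By \eqref{eqn:continuous}, we obtain
\begin{equation}\label{eqn:equal}
\rho(\Delta_{\bl}\,\CS_{\bn})=\rho(\Delta_{\bl}\Img\iota_{\bn})=\rho(\Delta_{\bl}\,\hS).
\end{equation}
Since $\iota_{\bn}$ is $\CV_{\bn}$-linear, the middle term is the image of \eqref{eqn:composition}. By Theorem \ref{thm:kernel}, the map $F\mapsto\rho(\Delta_{\bl}F)$ identifies $\CS_{\bn}/(\CS_{\bn}\cap\Theta(\bpsi)_{\bx})$ with the first term.
\end{proof}

\subsection{Coda}

The same argument gives the graded form of the theorem. Let $W^{\gr}$ be the potential induced by $W$ on $Q^{\gr}$, and let $K^{\gr}=K(Q^{\gr},W^{\gr})^{\stab}_{\bx,\bm}\otimes_{\BQ}\BK$ be the critical $K$-theory of $\Tr W^{\gr}$ on $M$. It has a $K(M)$-linear map $\iota^{\gr}:K^{\gr}\to K(M)\otimes_{\BQ}\BK$, defined like $\iota_{\bn}$. Put $\Delta^{\gr}_{\bl}=\prod_a\big(1-(1+w_a)^{-1}\big)^{l_{v_a}}\in\hV$, acting on $K^{\gr}$ through $\rho$.

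Cao, Okounkov, Zhou and Zhou \cite{COZZ} proved that $\iota^{\gr}$ is injective. We use their result only in the following statement, which also depends on it in \cite{N}.

\begin{corollary}[{\cite[Corollary 1.10]{N}}]
We have $\CS_{\bn}/(\CS_{\bn}\cap\Theta(\bpsi)_{\bx})\cong\Delta^{\gr}_{\bl}\cdot K^{\gr}$.
\end{corollary}

\begin{proof}
By the analogues of (a) and (b) and the localization sequence, $\Img\iota^{\gr}$ is spanned by the classes of coherent sheaves on the zero locus of $\Tr W^{\gr}$ in $M$. These sheaves are the restrictions of the equivariant coherent sheaves on the zero locus in the vector space of all framed representations. Regard the classes of the latter as symmetric Laurent polynomials in the $1+w_a$.

The proof of Lemma \ref{lem:sandwich} applies to $Q^{\gr}$. It shows that these classes satisfy the wheel conditions, and that their span contains $\Sym_{\bx}[f\Pi_\prec]$ for every polynomial $f$. Hence $\Img\iota^{\gr}=\rho(\hS)$, by Theorem \ref{thm:wheel} and \eqref{eqn:continuous}.

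Since $\Delta_{\bl}/\Delta_{\bl}^{\gr}$ is a unit of $\hV$ and $\hS$ is an ideal, $\iota^{\gr}(\Delta_{\bl}^{\gr}\cdot K^{\gr})=\rho(\Delta_{\bl}\,\hS)$. The result follows from \eqref{eqn:equal}, Theorem \ref{thm:kernel} and the injectivity of $\iota^{\gr}$.
\end{proof}

\end{document}
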